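\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\En}{\mathcal{E}}
\newcommand{\lin}{\mathrm{lin}}

\begin{document}

\title{Provably near-optimal power grid reinforcement and its sharp limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines how close an efficient method can come to the best possible reinforcement of a power grid in the second-order Kuramoto model. A recent study ranked three heuristics on the Hungarian grid and found that doubling the bridges between communities performed best. We compare against all reinforcements on all grids, measuring quality by the peak steady-state line loading and cost by the added coupling.

We prove that repeatedly adding a circuit to the most loaded line brings the peak loading within a factor $\sqrt2+\varepsilon$ of that of any other reinforcement, at $O(1/\varepsilon)$ times its cost. Against any choice of doubled lines, the rule achieves a factor $2$ at no extra cost. The constant $\sqrt2$ is optimal: with whole circuits, every smaller factor is NP-hard to achieve, even with any constant multiple of the budget. The obstruction is a self-propagating form of Braess' paradox. Divisible capacity removes this obstruction. Bridge doubling, in contrast, can raise the peak loading by an unbounded factor.
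\end{abstract}

\maketitle

\section{Introduction}

Transmission grids are reinforced to keep their lines within safe limits. Choosing the lines is difficult, because every upgrade redistributes the flows and may overload another line. This is Braess' paradox for power systems~\cite{WT,Schafer}.

Three groups of methods address the problem. Expansion planning has long added circuits where overloads appear~\cite{Garver}. The underlying optimization problem is NP-hard~\cite{Moulin,Oertel}, with exact polynomial algorithms for restricted variants~\cite{Wagner}. A second group optimizes losses, spectral quantities or effective resistances~\cite{Johnson,Fazlyab,Chan,Ogbonna}, or predicts whether one added line is harmful~\cite{Manik,Arches}. A third group uses the community structure~\cite{Odor}. Hartmann \emph{et al.}~\cite{Hartmann} simulated bridge, bypass and cascade-based reinforcements of the Hungarian grid and obtained the largest overall gains from bridge doubling. To our knowledge, none of these approaches bounds, on general grids, the distance between the peak loading it obtains and the best one possible.

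The aim of this paper is to give such a bound and to show that its constant cannot be improved (Table~\ref{tab}). Reinforcing the most loaded line is an old idea. The new results are its guarantee in the nonlinear model, Theorem~\ref{thm:greedy}, and the matching lower bound, Theorem~\ref{thm:hard}. Tracking an energy while congested edges are modified follows Christiano \emph{et al.}~\cite{Christiano}. Other borrowed ideas are credited where they are used.

Section~\ref{sec:model} defines the model and the reinforcement rules. Section~\ref{sec:results} states and proves the results. Section~\ref{sec:disc} relates them to Braess' paradox, and Section~\ref{sec:concl} concludes.

\begin{table}[b]
\caption{Worst-case peak loading and cost, relative to a benchmark reinforcement.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llcc}
Method & Benchmark & Loading & Cost\\ \hline
Bridges~\cite{Hartmann} & no action & unbounded & --\\
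Most loaded line & any & $\sqrt2+\varepsilon$ & $O(1/\varepsilon)$\\
Most loaded line & doubled lines & $2$ & $1$\\
Divisible capacity & existing lines & $4/3$ & $1$\\
NP-hard to reach & doubled lines & $\sqrt2-\varepsilon$ & any constant
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Models and methods}\label{sec:model}

\subsection{Network model}

The grid is a connected graph with $m$ lines and arbitrary couplings $w_e>0$, which absorb the global coupling factor. The nodal powers $P_i$ sum to zero. Each line has an orientation, an incidence vector $b_e$ and a phase difference $\Delta_e=b_e\cdot\theta$.

A \emph{reinforcement} replaces $w_e$ by $n_ew_e$ with $n_e\ge1$. It consists of \emph{whole circuits} if all $n_e$ are integers. Its cost is the added coupling,
\begin{equation}
c(n)=\sum_e w_e(n_e-1).
\end{equation}
For identical lines this is proportional to the number of new links.

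We compare our rules with a \emph{benchmark}, which may add any coupling $\mu_e\ge0$ between any pair $e$ of nodes. Its cost is $B^*=\sum_e d_e\mu_e$, where $d_e$ is the graph distance between the two nodes in the original grid. This covers all three methods of Ref.~\cite{Hartmann}: doubled lines have $d_e=1$ and bypasses have $d_e\le2$.

\subsection{Synchronization model of the power grid}

In the co-rotating frame the swing equations read~\cite{Filatrella}
\begin{equation}
I_i\ddot\theta_i+D_i\dot\theta_i=P_i-\sum_j w_{ij}n_{ij}\sin(\theta_i-\theta_j).
\end{equation}
An \emph{operating state} is a stationary solution with real phases and $|\Delta_e|\le\pi/2$ on all lines. It is stable when these inequalities are strict~\cite{Dorfler}. The \emph{loading} of a line is $|\sin\Delta_e|$. In Ref.~\cite{Hartmann} a line fails when its loading exceeds $T=0.7$. A benchmark \emph{achieves} $t>0$ if it has an operating state with all loadings at most $t$.

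A partly reinforced grid may have no operating state. We therefore continue the sine monotonically:
\begin{equation}
s(x)=\begin{cases}\sin x,&|x|\le\pi/2,\\ 2x/\pi,&|x|\ge\pi/2.\end{cases}
\end{equation}
Let $a=s^{-1}$, $\Phi(x)=\int_0^x s$ and $\Psi(y)=\int_0^y a$. Define the energy
\begin{align}
\En(n)&=\max_\theta\Big[P\cdot\theta-\sum_e w_en_e\Phi(\Delta_e)\Big]\label{eq:dual}\\
&=\min_f\sum_e w_en_e\Psi\Big(\frac{f_e}{w_en_e}\Big),\label{eq:primal}
\end{align}
where $f$ ranges over flows with $\sum_e f_eb_e=P$.

The function in Eq.~\eqref{eq:dual} is strictly concave and coercive modulo a common phase shift. Its maximizer, the \emph{state} of $n$, is thus the unique solution of
\begin{equation}\label{eq:flow}
\sum_e w_en_es(\Delta_e)\,b_e=P .
\end{equation}
The two expressions for $\En$ agree by Young's inequality $xy\le\Phi(x)+\Psi(y)$, which is an equality for $y=s(x)$.

The \emph{peak loading} is $\Lambda(n)=\max_e|s(\Delta_e)|$. An operating state exists exactly when $\Lambda(n)\le1$, and it then equals the state of $n$. The continuation therefore affects only overloaded intermediate grids.

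\subsection{Strengthening the network via the most loaded line}\label{sec:rule}

Given a target $T\le1$, start from $n=\mathbf 1$ and repeat the following step while $\Lambda(n)>T$:
\begin{quote}
Solve Eq.~\eqref{eq:flow}, choose a line with $|s(\Delta_e)|=\Lambda(n)$, and increase $n_e$ by one.
\end{quote}
The sequence of chosen lines does not depend on $T$, so a single priority list serves all targets.

To analyze the rule we use $\chi(y)=\Phi(a(y))=ya(y)-\Psi(y)$. It increases for $y\ge0$ and equals $1-\sqrt{1-y^2}$ on $[0,1]$. Since $a'\ge1$, it satisfies $\chi(y)\ge y^2/2$. Also
\begin{equation}\label{eq:deriv}
\frac{d}{d\nu}\big[\nu\Psi(F/\nu)\big]=-\chi(F/\nu).
\end{equation}
Doubling a unit line at fixed flow $y$ thus releases the energy
\begin{equation}\label{eq:h}
h(y)=\Psi(y)-2\Psi(y/2)=\int_0^1\!\chi\Big(\frac{y}{1+u}\Big)du\ge\frac{y^2}{4}.
\end{equation}
The function $h$ is increasing for $y\ge0$.

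\subsection{Strengthening the network via energy minimization}

If capacity is divisible, let $n^B$ minimize $\En$ over real $n\ge\mathbf 1$ with $c(n)=B$. By Eq.~\eqref{eq:dual}, $\En$ is a maximum of affine functions of $n$, so this is a convex problem. The maximizing phase differences are unique, hence $\partial\En/\partial n_e=-w_e\Phi(\Delta_e)$. Optimality then gives
\begin{equation}\label{eq:stress}
n^B_e>1\ \Longrightarrow\ |s(\Delta_e)|=\Lambda(n^B).
\end{equation}
The analogous property is known for reinforced elastic membranes~\cite{Buttazzo}.

\section{Results}\label{sec:results}

\subsection{Grid reinforcement with whole circuits}

\begin{theorem}\label{thm:greedy}
Suppose that a benchmark of cost $B^*$ achieves $t$, and let $T=\rho t\le1$.

(a) For every $\rho>\sqrt2$, the rule of Section~\ref{sec:rule} stops with $\Lambda\le T$ at a cost of at most
\begin{equation}
\frac{4\pi\rho}{\rho^2-2}\,B^*.
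\end{equation}

(b) If the benchmark doubles a set of existing lines and $\rho=2$, the rule stops at a cost of at most $B^*$.
\end{theorem}

\begin{proof}
We may assume $B^*>0$. Let $\theta^*$ be the operating state of the benchmark and put
\begin{equation}
U(n)=\En(n)-P\cdot\theta^*+\sum_e w_e\Phi(\Delta_e^*).
\end{equation}
We first establish four inequalities.

\emph{Lower bound on $U$.} Insert $\theta^*$ in Eq.~\eqref{eq:dual} and use $\Phi(\Delta^*_e)\le\chi(t)$. This gives
\begin{equation}\label{eq:low}
U(n)\ge-\chi(t)\,c(n).
\end{equation}

\emph{Upper bound on $U$.} Let $\theta$ be the state of $n$. Since $n\ge\mathbf 1$ and $\Phi$ is convex and nonnegative,
\begin{align*}
U(n)&\le P\cdot(\theta-\theta^*)-\sum_e w_e\sin\Delta_e^*\,(\Delta_e-\Delta_e^*)\\
&=\sum_e\mu_e\sin\Delta_e^*\,(\Delta_e-\Delta_e^*).
\end{align*}
The equality is the power balance of the benchmark, and the last sum includes its new lines. We have $\Delta_e^*\sin\Delta^*_e\ge0$ and $|\Delta_e|\le d_e\,a(\Lambda(n))\le d_e\pi\Lambda(n)/2$. Hence
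\begin{equation}\label{eq:up}
U(n)\le\beta\Lambda(n),\qquad \beta=\pi tB^*/2 .
\end{equation}

\emph{Gain of one step.} Suppose that a line with $n_e$ circuits and loading $L$ receives another circuit. Keep the old flow in Eq.~\eqref{eq:primal}. By Eq.~\eqref{eq:deriv}, $U$ falls by at least
\begin{equation}\label{eq:step}
w_e\int_0^1\chi\Big(\frac{n_eL}{n_e+u}\Big)du\ge w_eh(L).
\end{equation}

\emph{The constant $\sqrt2$.} On $[0,1]$, $\chi$ is a convex function of $y^2$ and vanishes at zero. The mean of $T^2/(1+u)^2$ over $u\in[0,1]$ is $T^2/2$. Jensen's inequality in Eq.~\eqref{eq:h} gives
\begin{equation}\label{eq:jensen}
h(T)\ge\chi(T/\sqrt2)\ge\frac{\rho^2}{2}\,\chi(t).
\end{equation}

For (a), consider a step that lowers $U$ from $U_1$ to $U_2$. It is taken at a peak loading $L>T$, and $L\ge U_1/\beta$ by Eq.~\eqref{eq:up}. By Eq.~\eqref{eq:step}, its cost satisfies
\[
w_e\le\frac{U_1-U_2}{h(L)}\le\int_{U_2}^{U_1}\frac{du}{h(\max\{T,u/\beta\})}.
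\]
Let $X$ be the cost of any initial sequence of steps. Sum over these steps, use Eq.~\eqref{eq:low}, and split the integral at $0$ and $\beta T$:
\[
X\le\frac{\chi(t)X}{h(T)}+\frac{\beta T}{h(T)}+\int_{\beta T}^\infty\frac{4\beta^2}{u^2}\,du
\le\frac{2X}{\rho^2}+\frac{8\beta}{T}.
\]
As $8\beta/T=4\pi B^*/\rho$, this is the claimed bound. Each step costs at least $\min_e w_e$, so the rule stops.

For (b), let $S$ be the doubled set and $y_e=|\sin\Delta_e^*|\le t\le1/2$. Insert the flow of the benchmark in Eq.~\eqref{eq:primal} for the original grid. This gives
\[
U(\mathbf 1)\le\sum_{e\in S}w_e\,[h(2y_e)-\chi(y_e)].
\]
The function
\[
h(2y)-\chi(y)=y\int_0^1[a(y+uy)-a(y)]\,du
\]
increases on $[0,1/2]$, because $a$ is convex on $[0,1]$. With Eqs.~\eqref{eq:low} and \eqref{eq:step} we obtain
\[
Xh(2t)\le B^*[h(2t)-\chi(t)]+\chi(t)X .
\]
By Eq.~\eqref{eq:jensen}, $h(2t)>\chi(t)$. Therefore $X\le B^*$.
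\end{proof}

The rule needs $O(B^*/\min_e w_e)$ power-flow solutions for fixed $\rho$. It is therefore efficient whenever this ratio is polynomially bounded.

\subsection{Grid reinforcement with divisible capacity}

The next result shows that the constant $\sqrt2$ comes from the indivisibility of circuits. It also controls the universal order parameter~\cite{Schroder} used in Ref.~\cite{Hartmann},
\[
R_{\rm uni}(n)=\frac{\sum_e w_en_e\cos\Delta_e}{\sum_e w_en_e}.
\]

\begin{theorem}\label{thm:cont}
Let $B>0$, and let $n^*$ be any reinforcement of the existing lines.

(a) If $\Lambda(n^*)\le t$, $1<\rho\le1/t$ and $B\ge\frac{\rho}{4(\rho-1)}c(n^*)$, then $\Lambda(n^B)\le\rho t$. At equal cost this holds with $\rho=4/3$.

(b) $\Lambda(n^B)$ is a nonincreasing function of $B$.

(c) If $c(n^*)=B$, both grids have operating states, and $\Lambda(n^B)\le\sin\gamma$ with $0<\gamma\le\pi/2$, then
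\[
1-R_{\rm uni}(n^B)\le\frac{1-R_{\rm uni}(n^*)}{\gamma\cot(\gamma/2)-1}.
\]
For $\sin\gamma=0.7$ the factor is below $1.12$.
\end{theorem}

\begin{proof}
Write $\mu_e=w_e(n_e^B-1)$, $\mu_e^*=w_e(n_e^*-1)$ and $L=\Lambda(n^B)$. Subtract Eq.~\eqref{eq:flow} for the two grids and multiply by $\theta-\theta^*$. The terms $w_e[s(\Delta_e)-s(\Delta_e^*)](\Delta_e-\Delta_e^*)$ are nonnegative, so
\[
\sum_e\mu_es(\Delta_e)(\Delta_e-\Delta_e^*)\le\sum_e\mu^*_es(\Delta^*_e)(\Delta_e-\Delta_e^*).
\]
Put $y_e=|s(\Delta_e^*)|$. If all $y_e\le t$, Eq.~\eqref{eq:stress} gives
\begin{equation}\label{eq:vi}
BL\,[a(L)-a(t)]\le\sum_e\mu_e^*\,y_e[a(L)-a(y_e)].
\end{equation}

For (a) we argue as in the bound on the price of anarchy~\cite{RT,Correa}. Suppose $L>T=\rho t$. For $0\le y\le t$, convexity of $a$ on $[0,1]$ gives
\[
\frac{a(L)-a(y)}{a(L)-a(t)}\le\frac{a(T)-a(y)}{a(T)-a(t)}\le\frac{T-y}{T-t}.
\]
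Since $y(T-y)\le T^2/4$, Eq.~\eqref{eq:vi} yields $BL\le c(n^*)T^2/[4(T-t)]\le BT$, a contradiction.

For (b), take $n^*=n^{B'}$ with $B'<B$ and $t=\Lambda(n^*)$. Then $y_e=t$ wherever $\mu^*_e>0$. If $L>t$, Eq.~\eqref{eq:vi} gives $BL\le B't$, which is impossible.

For (c), note that $\En=\sum_e w_en_e\Psi(\sin\Delta_e)$ in an operating state, and
\[
\Psi(\sin x)=(1-\cos x)\,[x\cot(x/2)-1].
\]
The bracket decreases from $1$ as $|x|$ grows to $\pi/2$. The claim follows from $\En(n^B)\le\En(n^*)$, because both grids have the same total coupling.
\end{proof}

\subsection{Comparison with bridge doubling}

At light load, Eq.~\eqref{eq:flow} reduces to the linear (DC) equations, in which $s(\Delta)$ is replaced by $\Delta$. We denote their solution by $\Delta^{\lin}$ and put $\Lambda_{\lin}=\max_e|\Delta_e^{\lin}|$. For a fixed grid with powers $\tau P$, the ratio $\Lambda/\tau$ tends to $\Lambda_{\lin}$ as $\tau\to0$.

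\begin{proposition}
For every $r\ge1$ there are grids whose modularity-maximizing partition, at a suitable resolution, has $r+1$ communities, and on which doubling all bridges multiplies the peak loading by a factor arbitrarily close to $1+r/2$.
\end{proposition}

\begin{proof}
Join two nodes by two paths of $r+1$ lines. The first path has couplings $H$. The second has $r$ couplings equal to $1$ and one equal to $\eta$. Attach an unloaded dead-end line of coupling $H$ to each inner node of the second path. Choose $P$ so that $\Delta^{\lin}_e=1$ along both paths.

As $H\to\infty$, the modularity tends to that of the subgraph of the $2r+1$ heavy lines. Take a resolution $0<\Gamma<1/(2r+1)$. A partition that cuts a heavy line has modularity at most $1-1/(2r+1)$. The partition into the $r+1$ heavy components has at least $1-\Gamma$, and merging components lowers this value. It is therefore the unique maximizer for large $H$, and its bridges are the lines of the second path.

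Doubling these lines creates a loop flow $j$ with
\[
\frac{r(1+j)}{2}+\frac{1+j/\eta}{2}=(r+1)\Big(1-\frac jH\Big).
\]
The phase difference on the weak line is $(1+j/\eta)/2$. It tends to $1+r/2$ as $H\to\infty$ and $\eta\to0$, and it is the largest one. Scaling down the powers transfers the result to the sine model.
\end{proof}

With six communities, the number used in Ref.~\cite{Hartmann}, the factor already approaches $3.5$.

\subsection{Optimality of the factor $\sqrt2$}

\begin{theorem}\label{thm:hard}
Fix $1\le\rho<\sqrt2$ and $C\ge1$. Given a grid and numbers $B$ and $t$, it is NP-hard to distinguish between the following cases.

(Y) Doubling some set of lines, at cost $B$, gives $\Lambda\le t$.

(N) Every whole-circuit reinforcement of cost at most $CB$ has $\Lambda>\rho t$.

This holds even when $B$ and all couplings lie between $1$ and a polynomial in $m$.
\end{theorem}

The proof uses two lemmas. The first transfers bounds between the linear and nonlinear models, uniformly in the reinforcement.

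\begin{lemma}\label{lem:lin}
Let $0<\delta<1$ and $0<\tau\le\sqrt{\delta/(5m)}$. Let $\Lambda_{\lin}$ refer to powers $P$ and $\Lambda$ to powers $\tau P$.

(i) If $\Lambda_{\lin}\le2$, then $\Lambda\le(\Lambda_{\lin}+\delta)\tau$.

(ii) If $\Lambda\le3\tau/2$, then $\Lambda_{\lin}\le\Lambda/\tau+2\delta$.
\end{lemma}

\begin{proof}
Let $\mathsf L$ be the Laplacian of the reinforced grid and $\Pi_{e'e}=w_en_e\,b_{e'}\cdot\mathsf L^+b_e$. The maximum principle gives $|b_{e'}\cdot\mathsf L^+b_e|\le b_e\cdot\mathsf L^+b_e\le1/(w_en_e)$, so $|\Pi_{e'e}|\le1$. On the cube $|\Delta_e|\le3\tau<\pi/2$, Eq.~\eqref{eq:flow} is equivalent to
\[
\Delta=\tau\Delta^{\lin}+\Pi(\Delta-\sin\Delta).
\]
There $|\Delta_e-\sin\Delta_e|\le(3\tau)^3/6\le\delta\tau/m$, so the last term is at most $\delta\tau$ in each entry.

In case (i), the right side maps the cube into the cube of radius $(\Lambda_{\lin}+\delta)\tau\le3\tau$, and Brouwer's theorem applies. In case (ii), the state lies in the cube, so $\tau|\Delta_e^{\lin}|\le|\Delta_e|+\delta\tau\le\Lambda+2\delta\tau$.
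\end{proof}

The second lemma describes a chain in which one overload forces many upgrades. Its proof is a comparison argument of the kind used for bistable fronts~\cite{Keener}.

\begin{lemma}\label{lem:front}
For $1<\sigma<\sqrt2$ there are integers $\ell,A_0\ge2$ with the following property. Let $A\ge A_0$ be even, let $n_1,\dots,n_A$ be positive integers, and let $f_0,\dots,f_{A+1}$ satisfy $f_{A+1}=1$ and
\begin{equation}\label{eq:ladder}
(\mathcal Df)_i:=\frac{f_i}{n_i}-\ell^2(f_{i-1}-2f_i+f_{i+1})=1
\end{equation}
for $1\le i\le A$. Then $f_1\ge\min\{f_0,1\}$. If also $f_0\ge2$ and all $f_i/n_i\le\sigma$, then $n_i\ge2$ for every $i\le A/2$.
\end{lemma}

\begin{proof}
If $\mathcal D\phi\le1$, and $\phi\le f$ at $i=0$ and $i=A+1$, then $\phi\le f$ everywhere. Otherwise $\mathcal D(\phi-f)>0$ at a positive maximum of $\phi-f$. The constant $\phi=\min\{f_0,1\}$ gives the first claim.

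Choose $\xi$ with $\sigma-1<\xi<\sqrt2-1$. Then $\xi/(1-\xi)<1/\sqrt2$, and we choose $\alpha$ strictly between these two numbers. Put $\zeta_-=1-\alpha/\ell$ and $\zeta_+=1-1/\ell$, with $\ell$ so large that
\[
\alpha^2\le\zeta_-/2,\qquad \ell[(1-\xi)\alpha-\xi]\ge\xi .
\]
Choose $A_0$ so that $\xi\zeta_+^{A_0/2}<1+\xi-\sigma$.

Suppose that the first index with $n_j=1$ satisfies $j\le A/2$. Define the positive sequence
\[
\psi_i=\begin{cases}2-(1-\xi)\zeta_-^{\,j-i},&i\le j,\\ 1+\xi\zeta_+^{\,i-j},&i\ge j.\end{cases}
\]
Since $n_i\ge2$ for $i<j$, we have
\begin{align*}
i<j:&\quad(\mathcal D\psi)_i\le1-(1-\xi)\zeta_-^{\,j-i}\big(\tfrac12-\alpha^2/\zeta_-\big),\\
i=j:&\quad(\mathcal D\psi)_i=1+\xi-\ell[(1-\xi)\alpha-\xi],\\
i>j:&\quad(\mathcal D\psi)_i\le1+\xi\zeta_+^{\,i-j}(1-1/\zeta_+).
\end{align*}
All three expressions are at most $1$. Thus $\phi=\psi-\xi\zeta_+^{A/2}$ satisfies $\mathcal D\phi\le1$, $\phi_0\le2$ and $\phi_{A+1}\le1$. It follows that $f_j/n_j=f_j\ge\phi_j>\sigma$, a contradiction.
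\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from positive one-in-three satisfiability, which is NP-complete~\cite{Schaefer,GJ}. Its input is a family of triples of $p$ Boolean variables. The question is whether some assignment makes exactly one variable true in each triple.

Choose a rational $\delta\in(0,1)$ with $\sigma=\rho(1+2\delta)+2\delta<\sqrt2$. We construct a grid such that, in the linear model:
\begin{itemize}
\item[(I)] a satisfying assignment gives a doubling of cost $B$ with $\Lambda_{\lin}\le1+\delta$;
\item[(II)] a whole-circuit reinforcement of cost at most $CB$ with $\Lambda_{\lin}\le\sigma$ gives a satisfying assignment.
\end{itemize}
Scaling the powers by a rational $\tau$ as in Lemma~\ref{lem:lin} and taking $t=(1+2\delta)\tau$ then proves the theorem.

\emph{Parameters.} Each variable has two switches, representing the variable and its negation. A \emph{group} $Q$ is either such a pair, or the three unnegated switches of a triple. The formula is satisfiable exactly when one can turn on precisely one switch in every group. Let $q$ be the number of groups. Take $\ell$ and $A_0$ from Lemma~\ref{lem:front} and put
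\begin{gather*}
K=100(1+3\ell^2),\qquad M=20K,\\
W=\lceil qM^2/\delta\rceil,\qquad B=pMW .
\end{gather*}
Let $A$ be the least even integer above $\max\{A_0,2CB\}$, and let $R=\ell^2(A+M+2)$. All these numbers are polynomial in the size of the formula.

\emph{Fixed branches.} A branch $(\kappa,E)$ from node $i$ to node $i'$ is a path of $R$ lines of coupling $\kappa R$, together with powers $\kappa E$ at $i$ and $-\kappa E$ at $i'$. Its net effect is a flow $\kappa(\theta_i-\theta_{i'}-E)$. We use only $\kappa\ge\ell^{-2}$. Hence $\kappa R>CB$, and no line of a branch can be reinforced within the budget. One node, the ground, has phase zero.

\emph{Switches.} Switch $k$ is a node joined to the ground in two ways: by a path of $M$ lines of coupling $W$, and by a branch $(18W/M,\,19M/18)$. Let $Wx_k$ be the flow along the path and $\nu_k$ the mean of $1/n_e$ over it. Let $W\iota_k$ be the flow leaving $k$ through the input branches defined below. Write $\theta_k=M-Kz_k$. Then $\theta_k=M\nu_kx_k$, and power balance at $k$ gives
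\begin{equation}\label{eq:switch}
x_k=1+0.9z_k-\iota_k=\frac{19-\iota_k}{1+18\nu_k}.
\end{equation}
For $\iota_k=0$, an unreinforced path has $z_k=0$ and a fully doubled path has $z_k=1$.

\emph{Ladders.} For each group $Q$ and each sign $\epsilon=\pm1$, add a path $v_0,\dots,v_A$ of unit couplings, with powers $\epsilon$ at $v_0$ and $-\epsilon$ at $v_A$. Join each $v_i$ to the ground by a branch $(\ell^{-2},-\epsilon i)$. Join each $k\in Q$ to $v_0$ by an input branch $(1,\,M-K/|Q|)$.

Write the phase of $v_i$ as $\epsilon(u_i-i)$. The flow from $v_{i-1}$ to $v_i$ is $\epsilon f_i$, where $f_i=n_i(1+u_{i-1}-u_i)$. The input branch from $k$ carries
\begin{equation}\label{eq:input}
-K(z_k-1/|Q|)-\epsilon u_0 .
\end{equation}
With $Z_Q=\sum_{k\in Q}z_k$, define $f_{A+1}=1$ and
\begin{equation}\label{eq:f0}
f_0=1-\epsilon K(Z_Q-1)-|Q|u_0 .
\end{equation}
Power balance at $v_i$ then reads $u_i=\ell^2(f_i-f_{i+1})$ for $0\le i\le A$. This implies Eq.~\eqref{eq:ladder}.

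\emph{Proof of (I).} Double the paths of the $p$ switches that are on. The cost is $B$. Consider the trial phases with $z_k=1$ on these switches, $z_k=0$ on the others and all $u_i=0$, interpolated linearly along paths. All phase differences on lines are at most $1$.

Since every $Z_Q=1$, power balance holds except at the switch nodes and the ground. By Eq.~\eqref{eq:input}, the imbalances at the switch nodes have total magnitude at most $6qK$. A unit power injected at a switch node and removed at the ground changes no phase by more than the effective resistance between them, which is at most $M/(18W)$. The true phases thus differ from the trial phases by at most $qKM/(3W)\le\delta/2$. This proves (I).

\emph{Proof of (II).} Each ladder has $f_0<2$. Otherwise Lemma~\ref{lem:front} would force a cost of at least $A/2>CB$. The first claim of that lemma then gives $u_0=\ell^2(f_0-f_1)\le\ell^2$. Using Eq.~\eqref{eq:f0} for both signs, we obtain
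\begin{equation}\label{eq:sum}
|Z_Q-1|\le(1+3\ell^2)/K=0.01 .
\end{equation}

Next we bound $\iota_k$. Equations~\eqref{eq:f0} and \eqref{eq:sum} with $f_0<2$ give $u_0\ge-(2+3\ell^2)$, so $|u_0|\le K$. The loading limit on the switch path gives $|\theta_k|\le\sigma M$, so $K|z_k|\le3M$. Each input branch therefore carries at most $4M$. A switch has at most $2q$ input branches, so $|\iota_k|\le8qM/W\le10^{-3}$.

Now apply Eq.~\eqref{eq:switch}. Since $\nu_k\le1$, we always have $z_k\ge-0.01$. If the path of switch $k$ contains an unreinforced line, then $x_k\le\sigma$ and $z_k<0.47$. Otherwise $\nu_k\le1/2$ and $z_k\ge0.99$, and we call the switch on.

By Eq.~\eqref{eq:sum}, each pair has exactly one switch on, and the other has $z_k\le0.02$. In a triple, $Z_Q\le0.06$ if no switch is on and $Z_Q\ge1.97$ if at least two are. Equation~\eqref{eq:sum} excludes both cases, so the assignment is satisfying.
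\end{proof}

\section{Discussion}\label{sec:disc}

Braess' paradox is usually described as a single event, in which one upgrade overloads another line. Lemma~\ref{lem:front} shows that it can sustain itself. Every line of the ladder starts at the same loading $t$. Once an overload enters at one end, each forced upgrade draws more flow into the next line, which must be upgraded in turn. This continues over an arbitrarily long distance if the tolerated loading is below $\sqrt2\,t$.

The proof of Theorem~\ref{thm:greedy} explains why the process dies out above this value. At light load, an upgrade at loading $T$ releases an energy of at least $T^2/4$ per unit of coupling. By Eq.~\eqref{eq:low}, the same upgrade adds at most $t^2/2$ to the energy that can ever be released. The two balance at $T=\sqrt2\,t$. Equation~\eqref{eq:jensen} shows that the nonlinearity can only shift this balance in favor of the rule. With divisible capacity, Theorem~\ref{thm:cont}(b) excludes the paradox for the peak loading altogether.

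The results have the following limits. They concern the steady state of a lossless grid with one pattern of powers and a common loading limit. They do not bound the Kuramoto order parameter or transient cascades after a line cut, and they do not contradict the simulations of Ref.~\cite{Hartmann}. Cost is added coupling. If links are counted instead, Theorem~\ref{thm:greedy}(b) loses at most the factor $\max_e w_e/\min_e w_e$. The rule may also place several circuits on one line. Finally, Theorem~\ref{thm:hard} concerns circuits along existing lines and uses lightly loaded grids with unequal couplings. It fixes the best constant valid for all grids and load levels, while special classes of grids may allow a smaller one.

\section{Conclusions}

We have replaced a ranking of three heuristics on one grid by a guarantee against every reinforcement on every grid. Adding circuits to the most loaded line approaches the optimal peak loading within any factor above $\sqrt2$, at a bounded multiple of the optimal cost. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time whole-circuit method achieves a factor below $\sqrt2$. Bridge doubling has no comparable guarantee.

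Against doubled lines at exactly equal cost, the best efficiently achievable factor lies between $\sqrt2$ and $2$. Its value remains open, as does the extension to $N-1$ security.

\section*{Data Availability Statement}
This work is analytical. No data were generated and no simulations were performed.

\end{document}
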